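\documentclass[12pt]{amsart}

\numberwithin{equation}{section}

\newtheorem{The}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}

\newcommand{\field}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\hH}{\widehat{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\td}{top}

\title[Relations for the Modular Invariants of $C_p$]
{The Second Main Theorem for the Modular Invariants of a Cyclic Group of Prime Order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\begin{abstract}
We give a presentation, over the classical ring of seminvariants, for the ring of
invariants of every modular representation of the cyclic group of prime order $p$.
For the vector invariants of the two-dimensional representation we find an explicit
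minimal set of relations; this was previously known for $p=2$.
We also show that the top degree of a minimal relation is always twice the Noether
number, unless the ring of invariants is polynomial, and we prove a corresponding
formula for higher syzygies.
\end{abstract}

\maketitle

\section{Introduction}

Let $\field$ be a field of characteristic $p>0$ and take generic binary forms
$$\sum_{r=0}^{n_i}a_{i,r}\,\xi^{n_i-r}\eta^r,\qquad i=1,\ldots,k,$$
with $1\leq n_i\leq p-1$. Let $S$ be the polynomial ring on the coefficients $a_{i,r}$.
Substituting $\xi+t\eta$ for $\xi$ gives an action of the additive group $\Ga$ on $S$,
which we record as an algebra homomorphism
$$\theta_t:S\to S[t],\qquad
\theta_t(a_{i,r})=\sum_{j=0}^r\binom{n_i-j}{r-j}t^{r-j}a_{i,j}.$$
The automorphism $\sigma:=\theta_1$ generates a cyclic group $G=C_p$ of order $p$ and
acts on the coefficients of the $i$th form as a single Jordan block. Hence
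$$S=\field[V]\quad\mbox{with}\quad V=V_{n_1+1}\oplus\cdots\oplus V_{n_k+1},$$
where $V_n$ is the indecomposable $\field G$-module of dimension $n$.
Every non-zero representation without trivial summands arises in this way. Trivial
summands only adjoin polynomial variables to the invariants, so we ignore them.
Our aim is to determine the relations in the ring of invariants $R:=\field[V]^G$.

There are three standard sources of invariants. The first is the ring of
{\it seminvariants}
$$C:=\{f\in S\mid \theta_t(f)=f\}.$$
It is obtained from the classical ring of covariants of the $k$ forms by reduction
modulo $p$. The second and third are the norms and the transfer,
$$N_i:=\prod_{c\in\field_p}\theta_c(a_{i,n_i})\qquad\mbox{and}\qquad
\tr(f):=\sum_{c\in\field_p}\theta_c(f).$$
Wehlau \cite{Wehlau}, proving a conjecture of Shank \cite{Shank}, showed that these
invariants generate $R$. Define the {\it height} of $f$ to be the degree of
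$\theta_t(f)$ in $t$. If $f$ has height at most $2p-2$, then $\tr(f)$ is a
seminvariant. We show in Theorem~\ref{general} that this fact, together with the formal
properties of the transfer, accounts for every relation over $C$.

The best known example is $V=mV_2$, the case of $m$ linear forms. Here we write
$x_i:=a_{i,0}$ and $y_i:=a_{i,1}$, so that $\sigma(y_i)=y_i+x_i$ and
$N_i=y_i^p-x_i^{p-1}y_i$. Call a sequence $A$ of non-negative integers {\it reduced} if
its entries are less than $p$, and write $|A|$ for the sum of the entries. Then
\begin{equation}\label{vecgens}
x_i,\qquad N_i,\qquad u_{ij}:=x_iy_j-x_jy_i,\qquad \tr(y^A),
\end{equation}
with $i<j$, $A$ reduced and $|A|\geq 2p-1$, form a minimal generating set for $R$.
Generators were conjectured by Richman \cite{Richman}, the conjecture was proved by
Campbell and Hughes \cite{CH}, and the minimal set was identified by Shank and Wehlau
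\cite{SW}; see also \cite{CSW}. In the terminology of Weyl, this is a first main theorem,
and a description of the relations for all $m$ is a {\it second main theorem}.
Campbell and Wehlau \cite{CW} proved a second main theorem for $p=2$. Their argument
depends on the fact that $1$ and the transfers then generate $R$ as a module over
$\field[x_i,N_i]$ and, as they point out, this fails for odd primes.
Theorem~\ref{vector} gives an explicit minimal set of relations among the invariants
\eqref{vecgens} for all $p$ and all $m$.

Now let $V$ be arbitrary, and let $d_1\geq d_2\geq\cdots$ be the degrees of a minimal
homogeneous generating set of $R$. The {\it Noether number} $\beta:=d_1$ was computed by
Fleischmann, Sezer, Shank and Woodcock \cite{FSSW}. Write $t_i$ for the top degree of a
minimal $i$th syzygy of $R$ over the polynomial ring on these generators; thus $t_1$ is
the top degree of a minimal relation. Bounds on $t_i$ for non-modular representations
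are due to Derksen \cite{Derksen} and Chardin-Symonds \cite{CS}. In the modular case,
Symonds \cite{Symonds} proved that $t_1\leq 2\dim(V)(|G|-1)$ for any non-trivial finite
group. For $C_p$ we find the exact value: if $V\neq V_2$ then $t_1=2\beta$, see
Corollary~\ref{twobeta}. For the regular representation with $p\geq5$, this replaces the
bound $2p(p-1)$ by the value $4p-6$. More generally, we show in Theorem~\ref{syzygies} that
$$t_i=d_1+(d_1+d_2+\cdots+d_i)\qquad\mbox{whenever } d_i>p.$$

The proofs rest on a description of the kernel and cokernel of the transfer. We obtain
this first for linear forms, using the periodicity of Almkvist-Fossum \cite{AF} and
Hughes-Kemper \cite{HK}, and pass to arbitrary forms by the classical device of factoring
each form into linear factors. We refer to Derksen-Kemper \cite{DK} for the invariant
theory of finite groups and to Bruns-Herzog \cite[\S1.6]{BH} for Koszul homology.

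\section{Preliminaries, seminvariants and the transfer}\label{prelim}

Put $\Delta:=\sigma-1$. We grade $S$ by $\bbN^k$, using the degree in the coefficients of
each form, and write $S_\alpha$ for the component of multidegree $\alpha$. The standard
basis of $\bbN^k$ is denoted by $e_1,\ldots,e_k$. Height, $\Delta$ and $\tr$ are defined
on any rational $\Ga$-module $M$, and $M^{\leq r}$ denotes the space of elements of
height at most $r$. Recall that the power sum $\sum_{c\in\field_p}c^j$ vanishes unless
$j>0$ and $p-1$ divides $j$, when it equals $-1$.

\begin{Lem}\label{low}
For any rational $\Ga$-module $M$, we have $\tr(M^{\leq p-2})=0$ and
$\tr(M^{\leq 2p-2})\subseteq M^{\Ga}$.
\end{Lem}

\begin{proof}
We have $\theta_t(\tr(f))=\sum_c\theta_{t+c}(f)$. The polynomial $\sum_c(t+c)^j$ is zero
for $j\leq p-2$. For $j\leq 2p-2$ it has degree less than $p$ and takes a single value on
$\field_p$, so it is constant.
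\end{proof}

In particular, $J:=\tr(S^{\leq 2p-2})$ is an ideal of $C$.

We use the following form of the fundamental theorems for $SL_2$. By De Concini-Procesi
\cite{DP}, in any characteristic the $SL_2$-invariants of $m+1$ vectors are generated by
the $2\times2$ determinants, subject only to the Pl\"ucker relations. Specialising the
last vector to $(0,1)$ identifies this ring with the $\Ga$-invariants of $m$ vectors
\cite[\S9]{Grosshans}.

\begin{The}\label{classical}
For $V=mV_2$, the ring $C$ is generated by the $x_i$ and the $u_{ij}$. The kernel of the
corresponding surjection $\field[X_i,U_{ij}]\to C$ is generated by
\begin{equation}\label{pluecker}
X_iU_{jl}-X_jU_{il}+X_lU_{ij}\quad\mbox{and}\quad
U_{hi}U_{jl}-U_{hj}U_{il}+U_{hl}U_{ij},
\end{equation}
for $i<j<l$ and $h<i<j<l$ respectively.
\end{The}

Let $L_r$ denote the $\Ga$-module of forms of degree $r$ in $x$ and $y$, where
$\theta_t(x)=x$ and $\theta_t(y)=y+tx$. For $r<p$, its restriction to $G$ is $V_{r+1}$.
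Thus $L_{p-1}\otimes M$ is a free $\field G$-module for every $M$.

\begin{Lem}\label{three}
Suppose that $W$ is a direct summand of a tensor power of $L_1$, or that
$W=L_{p-1}\otimes M$ for a finite dimensional rational $\Ga$-module $M$. Then
\begin{enumerate}
\item[(i)] $W^G=W^{\Ga}+\tr(W)$,
\item[(ii)] $W^{\Ga}\cap\tr(W)=\tr(W^{\leq 2p-2})$,
\item[(iii)] the kernel of $\tr$ on $W$ is $\Delta W+W^{\leq p-2}$.
\end{enumerate}
In the second case, $W^{\Ga}=\tr(W^{\leq 2p-2})$.
\end{Lem}

\begin{proof}
In each statement, the inclusion $\supseteq$ is clear or follows from Lemma~\ref{low}.
Suppose first that $W=L_{p-1}\otimes M$. Since $W$ is free over $\field G$, (i) and (iii)
hold. Write $v\in W^{\Ga}$ as $\sum_jl_j\otimes v_j$, where the $l_j$ form a basis of
$L_{p-1}$. The equation $(1\otimes\theta_t)(v)=(\theta_{-t}\otimes1)(v)$ shows that the
$v_j$ span a submodule $M'$ whose elements have height at most $p-1$. Then
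$L_{p-1}\otimes M'$ is a free $\field G$-module which contains $v$ and is contained in
$W^{\leq 2p-2}$. Hence $v\in\tr(W^{\leq2p-2})$, proving (ii) and the final assertion.

The three statements also hold for $W=L_r$ with $r\leq p-2$, since then
$W=W^{\leq p-2}$ and $W^G=\field x^r$. For these $r$, the multiplication map
$L_r\otimes L_1\to L_{r+1}$ has kernel $L_{r-1}$ (with $L_{-1}=0$) and is split by
polarisation divided by $r+1$. By induction, every tensor power of $L_1$ is a direct sum
of modules $L_r$ with $r\leq p-2$ and modules $L_{p-1}\otimes M$. The result follows,
because each statement holds for a direct sum if and only if it holds for the summands.
\end{proof}

For an $\field G$-module $W$, the Tate cohomology groups are
$$\hH^0(W)=W^G/\tr(W)\qquad\mbox{and}\qquad \hH^{-1}(W)=\ker(\tr)/\Delta W.$$
Let $C[\nu]:=C[\nu_1,\ldots,\nu_k]$ be a polynomial ring over $C$. We regard $R$ and $S$
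as $C[\nu]$-algebras with $\nu_i$ mapping to $N_i$. The surjectivity in part (a) of the
next theorem is the generation result of \cite{Wehlau}; for the relations we need the
injectivity and part (b).

\begin{The}\label{tate}
For any $V$,
\begin{enumerate}
\item[(a)] the natural map $(C/J)[\nu]\to R/\tr(S)$ is an isomorphism;
\item[(b)] the kernel of $\tr:S\to R$ is $\Delta S+\field[N_1,\ldots,N_k]\,S^{\leq p-2}$;
\item[(c)] $\hH^0(S)$ and $\hH^{-1}(S)$ are free $\field[N_1,\ldots,N_k]$-modules with
bases in degrees at most $k(p-1)$.
\end{enumerate}
\end{The}

\begin{proof}
Write $\alpha\in\bbN^k$ as $p\mu+\gamma$ with $\gamma$ reduced. We make three claims:
\begin{enumerate}
\item[(1)] multiplication by $N^\mu$ induces isomorphisms
$\hH^j(S_\gamma)\to\hH^j(S_\alpha)$ for $j=0,-1$;
\item[(2)] $S_\gamma$ is a direct summand of a tensor power of $L_1$;
\item[(3)] if $\alpha$ is not reduced, then $C_\alpha=J_\alpha$.
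\end{enumerate}
By (2) and Lemma~\ref{three}, $\hH^0(S_\gamma)=C_\gamma/J_\gamma$ and
$\hH^{-1}(S_\gamma)$ is spanned by elements of height at most $p-2$. By (3), $C/J$ is the
sum of the $C_\gamma/J_\gamma$ with $\gamma$ reduced. The theorem then follows from (1).

We first prove the claims for $V=mV_2$, when
$S_\alpha=L_{\alpha_1}\otimes\cdots\otimes L_{\alpha_m}$. For $r\geq p$, division by
$y^p-x^{p-1}y$ gives a decomposition of $\field G$-modules
$$L_r=(y^p-x^{p-1}y)L_{r-p}\oplus x^{r-p+1}L_{p-1}.$$
Hence $S_\alpha$ is the direct sum of $N^\mu S_\gamma$ and a free module, giving (1).
For $r<p$, symmetrisation exhibits $L_r$ as a summand of $L_1^{\otimes r}$, giving (2).
For (3), suppose $\alpha_i\geq p$. By Theorem~\ref{classical}, $C_\alpha$ is spanned by
products of the $x_j$ and $u_{jl}$. In such a product, replace the index $i$ by a new
index $0$ in $p-1$ of the factors in which it occurs. The result is a $\Ga$-invariant in
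$L_{p-1}\otimes S_{\alpha-(p-1)e_i}$. By Lemma~\ref{three}, it is the transfer of an
element of height at most $2p-2$. Setting $x_0=x_i$ and $y_0=y_i$ shows that the original
product lies in $J$.

For general $V$, put $m:=n_1+\cdots+n_k$ and $S':=\field[mV_2]$. Partition
$\{1,\ldots,m\}$ into blocks $\Omega_1,\ldots,\Omega_k$ of sizes $n_1,\ldots,n_k$. The equations
$$\sum_ra_{i,r}\,\xi^{n_i-r}\eta^r=\prod_{j\in \Omega_i}(x_j\xi+y_j\eta)$$
define a $\Ga$-equivariant embedding of $S$ in $S'$. It takes $N_i$ to the product of the
norms of the $y_j$ with $j\in\Omega_i$. Call a multidegree in $\bbN^m$ {\it balanced} if it
is constant on each block. A symmetric polynomial of degree at most $r$ in each variable
is a polynomial of total degree at most $r$ in the elementary symmetric functions.
Applying this to the variables $y_j/x_j$, we see that $S$ is spanned by the polynomials of
balanced multidegree which are symmetric within each block.

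Since $n_i<p$, we can define a $\Ga$-equivariant projection $\rho:S'\to S$ by discarding
the unbalanced components and averaging over the permutations of each block. Thus each
component of $S$ is a summand of the corresponding balanced component of $S'$, and $\rho$
maps the seminvariants of $S'$ and their ideal $J$ onto those of $S$. This gives (2) and
(3). Finally, if a balanced multidegree is written as $p\mu+\gamma$ with $\gamma$ reduced,
then $\mu$ and $\gamma$ are balanced. The corresponding product of norms in $S'$ is a
monomial in $N_1,\ldots,N_k$, and multiplication by it commutes with $\rho$. This gives (1).
\end{proof}

For linear forms we also need to know the ideal $J$ explicitly.

\begin{Lem}\label{heightgens}
For $V=mV_2$, every element of $S^{\leq r}$ is a $C$-linear combination of monomials
$y^A$ with $|A|\leq r$.
\end{Lem}

\begin{proof}
Suppose $\theta_t(f)=\sum_{j\leq r}f_jt^j$ and introduce a further pair of variables
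$x_0,y_0$. The polynomial
$$\sum_jf_j(-y_0)^jx_0^{r-j}=x_0^r\,\theta_{-y_0/x_0}(f)$$
is $\Ga$-invariant, since $\theta_t$ adds $t$ to $y_0/x_0$. By Theorem~\ref{classical},
it is a form of degree $r$ in $x_0,u_{01},\ldots,u_{0m}$ with coefficients in $C$.
Setting $x_0=1$ and $y_0=0$ takes this polynomial to $f$ and $u_{0j}$ to $y_j$.
\end{proof}

\begin{Lem}\label{formula}
Suppose $V=mV_2$ and $y^A=y_{i_1}\cdots y_{i_n}$, where $n=p-1+\ell$ and
$0\leq\ell\leq p-1$. Then
\begin{equation}\label{permanent}
\tr(y^A)=(p-1-\ell)!\sum_{\phi}\ \prod_{j\leq\ell}u_{i_{\phi(j)}i_j}
\prod_{\substack{j>\ell\\ j\notin{\rm im}(\phi)}}x_{i_j}\ -\ \delta_{\ell,p-1}\,x^A,
\end{equation}
where $\phi$ runs over the injections $\{1,\ldots,\ell\}\to\{\ell+1,\ldots,n\}$.
\end{Lem}

\begin{proof}
Put $v_j:=y_{i_j}/x_{i_j}$ and let $E$ be the $\ell$th elementary symmetric function of
$v_1,\ldots,v_n$. Evaluating the power sums gives
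$$\tr(y^A)=x^A\sum_{c\in\field_p}\prod_{j=1}^n(v_j+c)=-x^A(E+\delta_{\ell,p-1}).$$
The sum over $\phi$ in \eqref{permanent} is
$x^A\sum_\phi\prod_{j\leq\ell}(v_j-v_{\phi(j)})$. Expand this, treating the $v_j$ as
independent variables. A square-free monomial of degree $\ell$ involving exactly $r$ of
the last $p-1$ variables has coefficient
$$(-1)^r\,\frac{r!\,(p-1-r)!}{(p-1-\ell)!}.$$
Since $r!\,(p-1-r)!\equiv(-1)^{r+1}$ modulo $p$, the sum is $-x^AE/(p-1-\ell)!$.
\end{proof}

\section{Generators and relations}\label{relations}

We begin with the presentation for an arbitrary representation. Let $\mcP$ be the
polynomial ring over $C[\nu]$ with one variable $\langle f\rangle$ for each monomial $f$ of
$S$, and define $\langle f\rangle$ for all $f\in S$ by $\field$-linearity. Let
$\pi:\mcP\to R$ be the $C[\nu]$-algebra homomorphism taking $\langle f\rangle$ to $\tr(f)$.

\begin{The}\label{general}
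For any $V$, the map $\pi$ is surjective and its kernel is generated by
\begin{itemize}
\item $\langle\Delta f\rangle$ for $f\in S$,
\item $a\langle f\rangle-\langle\pi(a)f\rangle$ for $f\in S$, where $a$ is an element of
$C$, one of the $\nu_i$, or one of the $\langle g\rangle$, and
\item $\langle f\rangle-\tr(f)$ for $f\in S^{\leq2p-2}$, where $\tr(f)$ is regarded as an
element of $C$.
\end{itemize}
\end{The}

Both this theorem and the next are consequences of the following lemma.

\begin{Lem}\label{recognition}
Let $\pi:Q\to R$ be a homomorphism of $C[\nu]$-algebras and let $\tau:S\to Q$ be a
$C[\nu]$-linear map with $\pi\tau=\tr$. Suppose that $\tau\Delta=0$, that
$\tau(f)=\tr(f)\cdot1$ for $f\in S^{\leq2p-2}$, and that $Q=C[\nu]\cdot1+\tau(S)$.
Then $\pi$ is an isomorphism.
\end{Lem}

\begin{proof}
Surjectivity follows from Theorem~\ref{tate}(a). Suppose that $q=a\cdot1+\tau(f)$ lies in
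the kernel. Then $a$ maps to zero in $R/\tr(S)$, so $a\in J[\nu]$ by
Theorem~\ref{tate}(a). Hence $a\cdot1\in\tau(S)$, and $q=\tau(f')$ for some $f'$ with
$\tr(f')=0$. By Theorem~\ref{tate}(b), $f'=\Delta g+\sum_\mu N^\mu g_\mu$ with
$g_\mu\in S^{\leq p-2}$. Therefore $q=\sum_\mu\nu^\mu\tr(g_\mu)\cdot 1$, which is zero by
Lemma~\ref{low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The listed elements lie in the kernel, because the transfer is $R$-linear and
$\tr\Delta=0$. Let $Q$ be the quotient of $\mcP$ by the ideal they generate, and let
$\tau(f)$ be the class of $\langle f\rangle$. The second family shows that $\tau$ is
$C[\nu]$-linear and that $\tau(S)$ is an ideal, so that $Q=C[\nu]\cdot1+\tau(S)$. The other
two families supply the remaining hypotheses of Lemma~\ref{recognition}.
\end{proof}

\medskip
\noindent\textbf{The Vector Invariants of $V_2$}
\smallskip

For the rest of this section $V=mV_2$. Let $P:=\field[X_i,\nu_i,U_{ij},T_A]$ be the
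polynomial ring with one variable for each of the invariants \eqref{vecgens}, graded by
$\bbN^m$ so that the natural map $\pi:P\to R$ preserves multidegree. We use the
conventions $U_{ji}=-U_{ij}$ and $U_{ii}=0$. For reduced $A$, define $\tau_A\in P$ as follows:
\begin{itemize}
\item if $|A|\leq p-2$, then $\tau_A:=0$;
\item if $p-1\leq|A|\leq2p-2$, then $\tau_A$ is the right hand side of \eqref{permanent},
with $i_1\leq\cdots\leq i_n$ and with $X,U$ in place of $x,u$;
\item if $|A|\geq2p-1$, then $\tau_A:=T_A$.
\end{itemize}
In particular, $\tau_A=-X^A$ when $|A|=p-1$. The monomials $y^A$ with $A$ reduced form a
basis for $S$ over $\field[x_i,N_i]$, so we can define a linear map $\tau:S\to P$ by
$$\tau(x^BN^\mu y^A):=X^B\nu^\mu\tau_A.$$
Then $\pi\tau=\tr$. To evaluate $\tau$ on a polynomial, one repeatedly substitutes
$N_i+x_i^{p-1}y_i$ for $y_i^p$. For reduced $A$ and $i\neq j$, define
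$$\mcR_{ij}(A):=U_{ij}\tau_A-X_i\,\tau(y^{A+e_j})+X_j\,\tau(y^{A+e_i}).$$
This equals $U_{ij}\tau(y^A)-\tau(u_{ij}y^A)$, so it is a relation of multidegree
$A+e_i+e_j$.

\begin{The}\label{vector}
For every prime $p$ and every $m$, the kernel of $\pi:P\to\field[mV_2]^{C_p}$ is
minimally generated by the following relations.
\begin{enumerate}
\item The Pl\"ucker relations \eqref{pluecker}.
\item For each $B\in\{0,\ldots,p\}^m$ with $|B|=2p$:
\begin{itemize}
\item if $B$ is reduced, the relations $\mcR_{ij}(B-e_i-e_j)$, where $i$ is the least
index in the support of $B$ and $j$ runs over the rest of the support;
\item if $B$ is not reduced, any one relation $\mcR_{ij}(A)$ of multidegree $B$.
\end{itemize}
\item The relations $\mcR_{ij}(A)$ for $i<j$ and $A$ reduced with $|A|\geq2p-1$.
\item For $A$ reduced with $|A|\geq2p+1$, the relation
$$\tau(\Delta y^A)=\sum_{0\neq B\leq A}\binom{A_1}{B_1}\cdots\binom{A_m}{B_m}X^B\tau_{A-B}.$$
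\item One relation $T_AT_B-\tau\left(y^A\tr(y^B)\right)$ for each monomial $T_AT_B$,
including the squares.
\end{enumerate}
\end{The}

\begin{proof}
Let $I\subseteq\ker(\pi)$ be the ideal generated by the listed relations and put
$P_0:=\field[X_i,U_{ij}]$. By Theorem~\ref{classical},
\begin{equation}\label{P0}
P_0\cap\ker(\pi)\subseteq I,
\end{equation}
and so $Q:=P/I$ is a $C[\nu]$-algebra. We also have
\begin{equation}\label{small}
\tau(y^A)\in P_0\qquad\mbox{for all } A\in\bbN^m \mbox{ with } |A|\leq2p-2.
\end{equation}
This is clear for reduced $A$. If $A_i\geq p$, then $A-pe_i$ and $A-(p-1)e_i$ are reduced
and $|A-pe_i|\leq p-2$, so $\tau(y^A)=X_i^{p-1}\tau_{A-(p-1)e_i}$.

We claim that $\mcR_{ij}(A)$ and $\tau(\Delta y^A)$ lie in $I$ for all reduced $A$. Those
of degree greater than $2p$ are listed. Those of degree less than $2p$ lie in $P_0$ by
\eqref{small}, and hence in $I$ by \eqref{P0}. It remains to consider a multidegree $B$
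with $|B|=2p$ and entries at most $p$. There are three cases.

If $B$ is reduced, put $W_j:=X_jT_{B-e_j}$ for $j$ in the support of $B$. Modulo the
subspace $P_0$, we have
$$\mcR_{jl}(B-e_j-e_l)\equiv W_l-W_j\qquad\mbox{and}\qquad
\tau(\Delta y^B)\equiv\sum_jB_jW_j.$$
Since $\sum_jB_j=2p$ is zero in $\field$, each of these is congruent to a linear
combination of the listed relations of multidegree $B$. Thus they lie in $I$ by \eqref{P0}.

If $B_i=p$ for exactly one $i$, then the relations in question are, up to sign, the
$\mcR_{ij}(B-e_i-e_j)$. Modulo $P_0$,
$$\mcR_{ij}(B-e_i-e_j)\equiv-X_iT_{B-e_i}-\nu_iX^{B-pe_i}.$$
The right hand side is independent of $j$, so they all lie in $I$ by \eqref{P0}.

If $B=pe_i+pe_j$, then up to sign there is a single relation, and it is listed. It is
congruent to $X_i^p\nu_j-X_j^p\nu_i$ modulo $P_0$. This completes the proof of the claim.

Let $\overline\tau:S\to Q$ be the map induced by $\tau$. It is linear over the $x_i$ and
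$\nu_i$ by construction. By the claim, it is also linear over the $u_{ij}$ and satisfies
$\overline\tau\Delta=0$. From \eqref{P0} and \eqref{small},
$\overline\tau(y^A)=\tr(y^A)\cdot1$ for $|A|\leq2p-2$. By Lemma~\ref{heightgens}, the same
equation holds on all of $S^{\leq 2p-2}$. Finally, the relations (5) show that
$\overline\tau(S)$ is stable under multiplication by each $T_A$, so that
$Q=C[\nu]\cdot1+\overline\tau(S)$. Lemma~\ref{recognition} now gives $I=\ker(\pi)$.

To prove minimality, let $P_+$ be the ideal generated by the variables. We must show that
the listed relations are linearly independent modulo $P_+I$, and we may work in a single
multidegree. No listed relation has multidegree strictly below $pe_i+pe_j$, so the one
non-zero relation of that multidegree is not in $P_+I$.

For the other multidegrees, note that $\tau(S)\subseteq P_+$ and that $u_{ij}$,
$\Delta y^A$ and $\tr(y^B)$ lie in $(x_1,\ldots,x_m)S$. Hence $I\subseteq P_+^2$, and it is
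enough to show that the terms which are quadratic in the variables of $P$ are linearly
independent. Suppose that a linear combination of the listed relations has no quadratic
terms. The monomial $T_AT_B$ of a relation (5), and the monomial $U_{ij}T_A$ of a relation
(3), occur in no other listed relation, so these relations do not appear. A relation (4)
is then the only one left in its multidegree, and it contains the non-zero terms
$A_iX_iT_{A-e_i}$. Next, among the relations (1) and (2), each relation (2) contains a
monomial $X_jT_{B-e_j}$ which occurs in no other. This leaves the Pl\"ucker relations,
which have distinct multidegrees. Therefore the combination is trivial.
\end{proof}

\section{Coinvariants and syzygies}\label{syz_sec}

We return to an arbitrary representation. Define
$$w:=\left\{\begin{array}{ll}
0&\mbox{if }\max n_i=1,\\
1&\mbox{if }\max n_i=2,\\
p-2&\mbox{if }\max n_i\geq3.
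\end{array}\right.$$
Note that $w\leq p-2$ in each case. The representations $V_2$, $2V_2$ and $V_3$ have
Noether number $p$. For all other $V$,
\begin{equation}\label{noether}
\beta=k(p-1)+w>p.
\end{equation}
For $w=0$ this can be read from \eqref{vecgens}; the remaining cases are
\cite[Proposition~1.1]{FSSW}.

Write $\td(M)$ for the largest degree in which a graded vector space $M$ is non-zero,
with $\td(0)=-\infty$. If $P$ is the polynomial ring on a minimal homogeneous generating
set of $R$, then $t_i=\td\Tor_i^P(R,\field)$. Let $s$ be the number of generators of degree
greater than $p$, and put $d_j:=0$ if $j$ exceeds the total number of generators.

\begin{The}\label{syzygies}
Suppose that $V$ is not $V_2$, $2V_2$ or $V_3$. Then
$$t_i\leq\beta+\sum_{j=1}^i\max(d_j,p)\leq(i+1)\beta$$
for all $i\geq1$, and $t_i=\beta+d_1+\cdots+d_i$ for $1\leq i\leq s$.
\end{The}

We need two lemmas. Let $\mcH:=R_+S$ be the Hilbert ideal. Put $z_i:=a_{i,n_i}$, let $K$ be
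the subalgebra of $S$ generated by the variables other than $z_1,\ldots,z_k$, and put
$\mcH_0:=\mcH\cap K$. The first part of the next lemma is essentially due to Elmer and
Sezer \cite{ES}, and the second uses an identity from \cite[\S3]{FSSW}.

\begin{Lem}\label{hilbert}
The ideal $\mcH$ is generated by $\mcH_0$ and $N_1,\ldots,N_k$. Furthermore, $\mcH_0$
contains every form in $K$ of degree greater than $w$.
\end{Lem}

\begin{proof}
Each $N_i$ is monic of degree $p$ in $z_i$ with coefficients in $K$, and the polynomials of
degree less than $p$ in every $z_i$ form a $G$-stable subspace. Dividing by the norms, it is
therefore enough to consider a homogeneous invariant $f=\sum_Af_Az^A$ of positive degree,
with $A$ reduced and $f_A\in K$. We show by induction on the degree that each
$f_A$ lies in $\mcH_0$. Linear invariants lie in $K$. If $f$ has degree greater than one,
then the induction hypothesis applies to $\partial f/\partial z_i$, because
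$\partial/\partial z_i$ commutes with $\sigma$. Thus $f_A\in\mcH_0$ for $A\neq0$, and so
$f_0\in\mcH_0$ as well.

If all $n_i$ equal $1$, then the variables of $K$ are invariant. If all $n_i$ are at most
$2$, the second assertion follows from the invariance of the $a_{i,0}$ and, for
$n_i=n_j=2$, of
$$a_{i,1}a_{j,1}-2a_{i,0}a_{j,2}-2a_{i,2}a_{j,0}.$$
In general, give $a_{i,r}$ weight $r$. Consider a monomial $\prod_{j=1}^{p-1}a_{i_j,r_j}$ in
$K$ and put $v_j:=a_{i_j,r_j+1}$. Expanding
$$\sum_{c\in\field_p}\prod_{j=1}^{p-1}\left(\theta_c(v_j)-v_j\right)$$
expresses it as an $S$-linear combination of transfers, so it lies in $\mcH$. It also
lies in $K$, and it is $-\prod_j(n_{i_j}-r_j)$ times the given monomial plus terms of lower
weight. By induction on weight, $\mcH_0$ contains every monomial of degree $p-1$.
\end{proof}

We write $H_a(\mathbf g;M)$ for the Koszul homology of a module $M$ with respect to a
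sequence $\mathbf g$. The next estimate is that of Chardin and Symonds \cite{CS}; we include
a proof in the form we use.

\begin{Lem}\label{koszul}
If $\mathbf g$ is a minimal homogeneous generating set of $\mcH_0$, then
$\td H_a(\mathbf g;K)\leq w+a(w+2)$ for all $a\geq0$.
\end{Lem}

\begin{proof}
Write $H_a:=H_a(\mathbf g;K)$ and use induction on $a$. The case $a=0$ is
Lemma~\ref{hilbert}, which also shows that the entries of $\mathbf g$ have degree at most
$w+1$. Tensoring the Koszul complex with $\field$ gives a spectral sequence
$$E^2_{r,a}=\Tor^K_r(H_a,\field)\Longrightarrow H_{r+a}(\mathbf g;\field).$$
Thus $\td E^\infty_{0,a}\leq a(w+1)$. The differentials into position $(0,a)$ come from
positions $(r,a-r+1)$ with $r\geq2$. Computing $\Tor$ from the Koszul complex on the
variables of $K$, we have
$$\td E^2_{r,a-r+1}\leq w+(a-r+1)(w+2)+r\leq a(w+2).$$
Hence $H_a$ is generated in degrees at most $a(w+2)$. The result follows, since $H_a$ is
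annihilated by $\mcH_0$, and so by all forms of degree greater than $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{syzygies}]
Let $\mathbf h=(h_1,\ldots,h_s)$ be the generators of degrees $d_1,\ldots,d_s$, and let
$\mathbf f$ be the sequence of remaining generators. Call a graded $R$-module $M$
{\it bounded} if
$$\td H_a(\mathbf f;M)\leq\beta+ap\qquad\mbox{for all }a\geq0.$$
If $g$ lies in the ideal generated by a sequence, then adjoining $g$ replaces the $a$th
Koszul homology by its direct sum with the $(a-1)$st, shifted up in degree by $\deg(g)$.
So in testing boundedness we may replace $\mathbf f$ by any sequence of forms of degree at
most $p$ which generates the same ideal, in $R$ or, if $M=S$, in $S$.

By Lemma~\ref{hilbert}, $\mcH$ is generated in degrees at most $p$, and hence by
$\mathbf f$. It is also generated by $\mathbf g$ and the regular sequence $N_1,\ldots,N_k$.
The quotient $S/(N_1,\ldots,N_k)$ is free over $K$ on the reduced monomials $z^A$. Using
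Lemma~\ref{koszul} and \eqref{noether},
$$\td H_a(\mathbf g,N_1,\ldots,N_k;S)\leq k(p-1)+w+a(w+2)\leq\beta+ap.$$
Thus $S$ is bounded.

Next let $M$ be $\hH^0(S)$ or $\hH^{-1}(S)$. The norms lie in the ideal of $R$ generated by
$\mathbf f$. By Theorem~\ref{tate}(c), they form a regular sequence on $M$, and the quotient
$\overline M$ of $M$ by this sequence satisfies $\td(\overline M)\leq\beta$. Since
$H_a(\mathbf f,N_1,\ldots,N_k;M)\cong H_a(\mathbf f;\overline M)$, the module $M$ is bounded.

Now consider the exact sequences of $R$-modules
\begin{align*}
&0\to\tr(S)\to R\to\hH^0(S)\to0, &&0\to\ker(\tr)\to S\to\tr(S)\to0,\\
&0\to\Delta S\to\ker(\tr)\to\hH^{-1}(S)\to0, &&0\to R\to S\to\Delta S\to0.
\end{align*}
In degrees greater than $\beta+ap$, their long exact sequences show that $H_a(\mathbf f;R)$
is a quotient of $H_a(\mathbf f;\tr(S))$, which embeds in $H_{a-1}(\mathbf f;\ker(\tr))$. The
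latter is a quotient of $H_{a-1}(\mathbf f;\Delta S)$, which embeds in
$H_{a-2}(\mathbf f;R)$. By induction on $a$, we conclude that $R$ is bounded.

Put $D_i:=\beta+\sum_{j\leq i}\max(d_j,p)$. There is a spectral sequence
$$E^2_{c,a}=H_c\left(\mathbf h;H_a(\mathbf f;R)\right)\Longrightarrow
H_{c+a}(\mathbf h,\mathbf f;R)=\Tor^P_{c+a}(R,\field).$$
The term $E^2_{c,a}$ vanishes for $c>s$, and otherwise
$$\td E^2_{c,a}\leq\beta+ap+d_1+\cdots+d_c\leq D_{c+a}.$$
Therefore $t_i\leq D_i$.

Finally, suppose $1\leq i\leq s$. The ring $\overline R:=R/\mathbf fR=H_0(\mathbf f;R)$
vanishes in degrees greater than $\beta$. Let $\epsilon_1,\ldots,\epsilon_s$ be the exterior
generators of the Koszul complex of $\mathbf h$ on $\overline R$. Since $h_1$ has degree
$\beta$, the element
$$\zeta:=h_1\,\epsilon_1\wedge\cdots\wedge\epsilon_i$$
is a cycle of degree $D_i$. To see that it is not a boundary, pass to
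$\overline R/\overline R_+^2$, which has basis $1,h_1,\ldots,h_s$. Over this ring, every
boundary is a linear combination of elements
$h_j\,\epsilon_{j_1}\wedge\cdots\wedge\epsilon_{j_i}$ with $j\notin\{j_1,\ldots,j_i\}$, and
$\zeta$ is not such a combination. Thus $\zeta$ gives a non-zero class in $E^2_{i,0}$. No
differential enters this position, and those leaving it take values in spaces of top
degree at most $D_{i-1}<D_i$. The class survives, and $t_i=D_i$.
\end{proof}

\section{Concluding Remarks}

The ring $\field[V_2]^{C_p}$ is polynomial. The other two representations excluded from
Theorem~\ref{syzygies} have hypersurface rings of invariants, with one relation of degree
$2p$; see Theorem~\ref{vector} for $2V_2$ and Dickson \cite{Dickson} for $V_3$. Taking $i=1$
in Theorem~\ref{syzygies} therefore gives the following.

\begin{Cor}\label{twobeta}
If $V\neq V_2$, then the top degree of a minimal relation among minimal generators of
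$\field[V]^{C_p}$ is $2\beta$. In particular, it is $4p-6$ for $V=V_n$ with $4\leq n\leq p$.
\end{Cor}

The presentation in Theorem~\ref{general} is infinite, but Corollary~\ref{twobeta} shows
where it can be truncated. Choose a homogeneous presentation of $C$, combine it with
Theorem~\ref{general}, and retain only the generators and relations of degree at most
$2\beta$. The resulting algebra agrees with $R$ in these degrees and, like $R$, is defined
by generators and relations in these degrees. Hence it is isomorphic to $R$. To make
this presentation explicit for a given $V$ one needs the classical syzygies among the
covariants. For linear forms these are the Pl\"ucker relations, and we can count the
minimal relations.

\begin{Cor}\label{count}
Let $c_j$ be the coefficient of $t^j$ in $(1+t+\cdots+t^{p-1})^m$ and let
$s=\sum_{j\geq2p-1}c_j$. The number of minimal relations of $\field[mV_2]^{C_p}$ is
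$$\binom{m+1}{4}+(s+1)\binom m2+\binom{s+1}2+s+(m-1)c_{2p-1}-2c_{2p}.$$
\end{Cor}

\begin{proof}
Families (1), (3), (4) and (5) of Theorem~\ref{vector} have $\binom{m+1}4$, $s\binom m2$,
$s-c_{2p-1}-c_{2p}$ and $\binom{s+1}2$ members respectively. For family (2), sort the
$mc_{2p-1}$ monomials $X_iT_A$ of degree $2p$ by multidegree. In a reduced multidegree there
is one relation fewer than there are monomials. In a multidegree with exactly one entry
$p$ there is one of each. Including the multidegrees $pe_i+pe_j$, the family has
$mc_{2p-1}-c_{2p}+\binom m2$ members.
\end{proof}

For $p=2$ the formula simplifies to $2^m-\binom m2-m-1+\binom{2^m-m}2$, in agreement with
\cite{CW}. For $p=3$ and $m=3$ there are $13$ generators and $34$ relations.

\end{document}
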